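\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\sloppy

\title{Almost conformal actions on compact metric spaces and Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setlength{\parskip}{6pt}

\begin{abstract}
Malicet and Militon proved that a group of locally monotonic homeomorphisms of a compact subset of $\R$ has an invariant probability measure or a nonabelian free subgroup. We remove both the order and the restriction to dimension one. The alternative holds on any compact metric space, provided that the group distorts the shape of small sets at a subexponential rate. This applies to compact subsets of regular curves, to locally conformal actions in every dimension, and to groups with a hyperbolic groupoid of germs, which answers a question of Gilabert Vio. The conclusion is also stronger, even on the line: when there is no invariant measure, two independent random words form a ping-pong pair with probability exponentially close to one.
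\end{abstract}

\section{Introduction}

\subsection{Context}

By a theorem of Tits \cite{Tits}, a finitely generated linear group with no nonabelian free subgroup is virtually solvable. This fails for groups of homeomorphisms of the circle, but Margulis \cite{Mar} showed that such a group preserves a probability measure if it has no nonabelian free subgroup. Hurtado and Militon \cite{HM} obtained an alternative of this kind for subgroups of Thompson's group $V$. Our starting point is the following theorem of Malicet and Militon.

\begin{theorem}[{\cite[Theorem 1.3]{MM}}]\label{MM}
Let $G$ be a group of locally monotonic homeomorphisms of a compact set $K\subset\R$. If no probability measure on $K$ is $G$-invariant, then $G$ has a nonabelian free subgroup.
\end{theorem}

Similar statements are known on other spaces of dimension zero or one. Duchesne and Monod \cite{DM} treated dendrites, and Shi, Xu and Ye \cite{SXY} minimal actions on totally regular curves. Recently Shi, Wang and Yu \cite[Theorem 7.6]{SWY} proved the alternative for minimal sets of groups acting on an arbitrary regular curve (see also the work of Xu cited there). Gilabert Vio \cite{G1} proved it for almost automorphisms of locally finite trees, and asked whether it holds for all groups whose groupoid of germs is hyperbolic.

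One can also ask whether free subgroups are typical. For linear groups this goes back to Guivarc'h \cite{Gu} and Aoun \cite{Ao}. On the circle, Gilabert Vio \cite{G2} proved that two random walks generate a free group with exponentially high probability for proximal groups of diffeomorphisms, and Choi \cite{Ch} proved it for homeomorphisms, assuming only that there is no invariant measure. To our knowledge, no such estimate was available in the setting of Theorem \ref{MM}.

In this article we prove one alternative which contains those above for circles, subsets of the line, curves and trees, and which is not limited to low dimension. It comes with an exponential estimate in all cases.

\subsection{Main theorem}

Let $(X,d)$ be a compact metric space. Intervals of $\R$ have two properties that we wish to keep: there are enough small intervals to cover the space, and a few points suffice to meet all the large ones.

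\begin{definition}\label{ecc}
An \emph{eccentricity} on $X$ is a map $\kappa$ from the set of nonempty subsets of $X$ to $[1,+\infty]$ with the following properties.
\begin{itemize}
\item[(E1)] For every $\rho>0$, the space $X$ is a finite union of sets $C$ with $\diam C\leq\rho$ and $\kappa(C)=1$.
\item[(E2)] For every $\delta>0$ there is a number $N(\delta)\geq1$ such that, for every $t\geq1$, some set of at most $N(\delta)t$ points meets all the sets $C$ with $\diam C>\delta$ and $\kappa(C)\leq t$.
\end{itemize}
\end{definition}

In the simplest examples, $\kappa$ equals $1$ on a preferred family (intervals, balls, connected sets) and $+\infty$ elsewhere. In $\R^d$ one can also take the $d$-th power of the ratio between the outer and inner radii.

Let $K\subset X$ be a nonempty compact set. Consider the homeomorphisms $g$ between open neighborhoods of $K$ such that $g(K)=K$, and identify two of them if they agree near $K$. These germs form a group $\Homeo(X,K)$, which acts on $K$. The main case is $K=X$, where this group is $\Homeo(K)$.

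\begin{definition}\label{conf}
The \emph{dilatation} $Q(g)\in[1,+\infty]$ of $g\in\Homeo(X,K)$ is the infimum of the numbers $q\geq1$ for which there is $\delta>0$ such that
$$\kappa(g(C))\leq q\,\kappa(C)\quad\text{whenever } C\cap K\neq\emptyset \text{ and } \diam C\leq\delta.$$
A subgroup $G$ of $\Homeo(X,K)$ is \emph{almost conformal} if $Q$ grows subexponentially on $G$. This means that $Q$ is finite on $G$ and that, for every finite nonempty set $S\subset G$,
$$\lim_{n\to+\infty}\frac1n\log\max_{g\in S^n}Q(g)=0.$$
\end{definition}

In particular $G$ is almost conformal if $Q$ is bounded on $G$. The scale $\delta$ is allowed to depend on $g$, so the elements of $G$ may cut $K$ into many pieces and rearrange them.

We call $(g_1,g_2)$ a \emph{ping-pong pair} on $K$ if there are pairwise disjoint open subsets $A_1,B_1,A_2,B_2$ of $K$ with $g_i(K\setminus A_i)\subset B_i$ for $i=1,2$.

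\begin{theorem}\label{main}
Let $X$ be a compact metric space with an eccentricity, let $K\subset X$ be a nonempty compact set, and let $G$ be an almost conformal subgroup of $\Homeo(X,K)$. Exactly one of the following holds:
\begin{enumerate}
\item $G$ contains a ping-pong pair on $K$, and hence a nonabelian free subgroup;
\item $G$ preserves a probability measure on $K$.
\end{enumerate}
\end{theorem}

In the first case ping-pong pairs are typical, and the sets $A_i$ and $B_i$ lie near boundedly many points.

\begin{theorem}\label{random}
In the same setting, let $\mu_1,\mu_2$ be finitely supported probability measures on $G$. Assume that, for $i=1,2$, the elements of $\supp\mu_i$ have no common invariant probability measure on $K$. Let $g_{1,n}$ and $g_{2,n}$ be independent, with laws $\mu_1^{*n}$ and $\mu_2^{*n}$. There exist $c>0$ and an integer $p$ such that, for all $n\geq1$ and $r>0$, the following holds with probability at least
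$$1-c^{-1}N(r)e^{-cn}.$$
The pair $(g_{1,n},g_{2,n})$ is a ping-pong pair on $K$, for sets $A_1,B_1,A_2,B_2$ each of which is covered by $p$ closed balls of radius $r$.

If $G$ is a group of homeomorphisms of $X$ which preserve $K$ and $\kappa$, the same is true for countably supported measures, with no moment condition.
\end{theorem}

\begin{remark}
By the Borel--Cantelli lemma, the two random walks almost surely generate a free group at all large times. The measures need not be symmetric and the action need not be minimal or proximal. On the circle, the last assertion recovers the estimate of \cite{Ch} for countably supported measures; that article also treats non-discrete measures, which we do not consider.
\end{remark}

\subsection{Applications}

\subsubsection*{Compact subsets of the line}

We first check that Theorem \ref{MM} is a special case of Theorem \ref{main}, and state what is gained in that case.

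\begin{corollary}\label{line}
Theorems \ref{main} and \ref{random} apply to every group $G$ of locally monotonic homeomorphisms of a compact set $K\subset\R$. In particular, for finitely supported $\mu_1,\mu_2$ as in Theorem \ref{random}, there are $\lambda>0$ and $p$ such that, with probability at least $1-\lambda^{-1}e^{-\lambda n}$, the pair $(g_{1,n},g_{2,n})$ is a ping-pong pair for four sets which are each covered by $p$ balls of radius $e^{-\lambda n}$.
\end{corollary}

\begin{proof}
Take $X=K$. Call a subset of $K$ convex if it is the intersection of $K$ with an interval. Let $\kappa$ be $1$ on convex sets and $+\infty$ elsewhere. Property (E1) is clear. A convex set of diameter larger than $\delta$ contains the point $\min(K\cap[j\delta,+\infty))$ for some integer $j$ with $j\delta\in[\min K,\max K]$. So (E2) holds with $N(\delta)=1+\diam(K)/\delta$.

Let $g\in G$. By compactness, there is $\rho>0$ such that $g^{-1}$ is monotonic on each subset of $K$ of diameter at most $\rho$. Let $C$ be convex and small enough that $\diam g(C)\leq\rho$. If $x,x'\in C$ and $y\in K$ lies between $g(x)$ and $g(x')$, then $g^{-1}(y)$ lies between $x$ and $x'$, so it belongs to $C$. Thus $g(C)$ is convex, and $Q(g)=1$. For the last assertion take $r=e^{-cn/2}$ in Theorem \ref{random}.
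\end{proof}

This covers, for instance, all subgroups of Thompson's group $V$ and all groups of diffeomorphisms of a Cantor subset of $\R$.

\subsubsection*{Compact subsets of regular curves}

A regular curve is a nondegenerate metric continuum having a basis of open sets with finite boundary. Examples are the circle, dendrites and the Sierpi\'nski gasket. In \cite{Mar,DM,SXY,SWY} the group acts on the whole curve. As in Theorem \ref{MM}, it is enough for it to act near a compact subset.

\begin{corollary}\label{curves}
Let $K$ be a nonempty compact subset of a regular curve $X$. Let $G$ be a subgroup of $\Homeo(K)$, each element of which extends to a homeomorphism between two open neighborhoods of $K$. Then $G$ satisfies the conclusions of Theorems \ref{main} and \ref{random}.
\end{corollary}

\begin{proof}
Let $\kappa$ be $1$ on connected subsets of $X$ and $+\infty$ elsewhere. Regular curves are locally connected, which gives (E1). Property (E2) is a standard observation (compare \cite[Lemma 2.3]{SWY}): if $X$ is covered by finitely many open sets of diameter at most $\delta$ with finite boundaries, then a connected set of diameter larger than $\delta$ meets one of these boundaries. Homeomorphisms preserve connectedness, so $Q=1$ on all of $\Homeo(X,K)$. Apply the theorems to the group of all germs whose restriction to $K$ lies in $G$.
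\end{proof}

\subsubsection*{Locally conformal actions}

Let $K$ be a compact metric space. We say that $g\in\Homeo(K)$ is a \emph{local $q$-similarity} if every point has a neighborhood on which, for some $\lambda>0$,
\begin{equation}\label{sim}
\lambda\, d(y,z)\leq d(g(y),g(z))\leq q\lambda\, d(y,z).
\end{equation}
Let $q(g)\in[1,+\infty]$ be the infimum of these numbers $q\geq1$. Recall that $K$ has \emph{finite box dimension} if there are $A,s\geq1$ such that, for every $r\in(0,1]$, some set of at most $Ar^{-s}$ points meets all closed balls of radius $r$.

\begin{corollary}\label{metric}
Let $G$ be a subgroup of $\Homeo(K)$. Assume one of the following:
\begin{enumerate}
\item $K$ has finite box dimension and $g\mapsto q(g)$ grows subexponentially on $G$;
\item every element of $G$ is a local $1$-similarity.
\end{enumerate}
Then $G$ satisfies the conclusions of Theorems \ref{main} and \ref{random}.
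\end{corollary}

The first case applies to any compact set $K\subset\R^d$ when the elements of $G$ are locally restrictions of $C^1$ diffeomorphisms whose differentials are conformal at the points of $K$. For example, $K$ may be any compact subset of $\mathbb C$ and $G$ any group of homeomorphisms of $K$ which are locally restrictions of biholomorphisms. (For conformal dynamics, a dichotomy between invariant measures and local contraction is due to Deroin and Kleptsyn \cite{DK}.) When $K$ is the boundary of a locally finite rooted tree, the second case gives the alternative of \cite{G1}.

\begin{proof}
Take $X=K$, and write $B(x,r)$ for closed balls of $K$. Let $\theta(C)$ be the infimum of $r_2/r_1$ over all $x\in K$ and $0<r_1\leq r_2$ such that
\begin{equation}\label{squeeze}
B(x,r_1)\subset C\subset B(x,r_2).
\end{equation}
Let $g$ be a local $q$-similarity. By compactness there are $\delta_1,\lambda_0>0$ such that \eqref{sim} holds on each ball $B(x,\delta_1)$ with some $\lambda\leq\lambda_0$. Choose $0<\delta\leq\delta_1$ such that $g^{-1}$ sends points at distance at most $\lambda_0\delta$ to points at distance at most $\delta_1$. Suppose that $C$ satisfies \eqref{squeeze} and $\diam C\leq\delta$. Replacing each $r_i$ by $\min(r_i,\delta)$ preserves \eqref{squeeze} and does not increase $r_2/r_1$, so we assume $r_2\leq\delta$. Then
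\begin{equation}\label{image}
B(g(x),\lambda r_1)\subset g(C)\subset B(g(x),q\lambda r_2).
\end{equation}
The second inclusion is immediate. For the first, if $d(y,g(x))\leq\lambda r_1$, then $g^{-1}(y)\in B(x,\delta_1)$, and \eqref{sim} gives $d(g^{-1}(y),x)\leq r_1$.

In the first case, let $\kappa=\theta^s$. Small balls give (E1). If $\delta\leq1$, $\diam C>\delta$ and $\kappa(C)\leq t$, then \eqref{squeeze} holds with $r_2/r_1\leq2t^{1/s}$ and $r_2>\delta/2$. So $C$ contains a ball of radius $\delta t^{-1/s}/4$, and (E2) holds with $N(\delta)=A(4/\min(\delta,1))^s$. By \eqref{image}, $Q(g)\leq q(g)^s$.

In the second case, let $\kappa$ be $1$ on closed balls of positive radius and $+\infty$ elsewhere. Again (E1) is clear, and a finite $\delta/2$-dense set gives (E2). By \eqref{image} with $q=1$ and $r_1=r_2$, small balls are sent to balls, so $Q=1$ on $G$.
\end{proof}

\subsubsection*{Groups with a hyperbolic groupoid of germs}

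Hyperbolic groupoids were introduced by Nekrashevych \cite{N1}. They include the groupoids defined by hyperbolic groups acting on their boundaries, by expanding self-coverings and by contracting self-similar groups. The next statement answers the second question in the last section of \cite{G1}.

\begin{corollary}\label{groupoid}
Let $\Gamma$ be a group of homeomorphisms of a compact metrizable space $K$ whose groupoid of germs is hyperbolic. Then every subgroup of $\Gamma$ either preserves a probability measure on $K$ or contains a ping-pong pair.
\end{corollary}

\begin{proof}
We use a hyperbolic metric $d$ on $K$, as constructed in \cite[Section 3]{N2}. By \cite[Proposition 3.3]{N2}, there is $c_0>1$ such that every germ $\gamma$ of the groupoid has a representative $h$ with
$$c_0^{-1}e^{-\nu(\gamma)}d(y,z)\leq d(h(y),h(z))\leq c_0e^{-\nu(\gamma)}d(y,z)$$
on its domain. Here $\nu$ is a positive multiple of the Busemann quasi-cocycle which grades the groupoid. Hence $q(g)\leq c_0^2$ for all $g\in\Gamma$.

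The quasi-cocycle $\nu$ tends to $-\infty$ along the expanding rays of the Cayley graphs, so it is unbounded below on the germs at any given point. Therefore $K$ is covered by finitely many open sets $O_1,\dots,O_m$ which carry maps $O_i\to K$ multiplying all distances by at least $2$. Let $n(r)$ be the least number of sets of diameter at most $r$ which cover $K$. Taking preimages gives $n(r/2)\leq m\,n(r)$. So $K$ has finite box dimension, and Corollary \ref{metric} applies.
\end{proof}

\subsection{The ping-pong argument}

The following lemma is classical.

\begin{lemma}\label{pingpong}
A ping-pong pair on $K$ freely generates a free group, and this group preserves no probability measure on $K$.
\end{lemma}

\begin{proof}
The four sets are nonempty. Indeed, if one of $A_1,B_1$ were empty, the other would be $K$, and $A_2=B_2=\emptyset$ is impossible; the same goes for $A_2,B_2$. Put $P(g_i)=B_i$ and $P(g_i^{-1})=A_i$. For letters $s,t$ with $t\neq s^{-1}$ we have $s(P(t))\subset P(s)$. Given a nonempty reduced word $s_k\cdots s_1$, choose a letter $t\notin\{s_1^{-1},s_k\}$. The word sends $P(t)$ into $P(s_k)$, so it acts nontrivially. Finally, an invariant probability measure would give mass at least $1$ to each of the disjoint sets $A_1\cup B_1$ and $A_2\cup B_2$.
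\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from Theorem \ref{random}]
The two cases exclude each other by Lemma \ref{pingpong}. Assume that $G$ preserves no probability measure on $K$. For each $g\in G$, the $g$-invariant probability measures form a weak-$*$ compact set. Hence some finite set $S\subset G$ already has no common invariant probability measure. Apply Theorem \ref{random} with $\mu_1=\mu_2$ uniform on $S$, with $r=1$ and with $n$ large.
\end{proof}

It remains to prove Theorem \ref{random}.

\subsection{Outline of the proof}

The proof in \cite{MM} uses the entropy of a stationary measure and a differentiation theorem on the line. We use neither. We keep from \cite{MM} the idea that the obstruction to contraction is carried by the backward orbits of a few points.

\begin{enumerate}
\item The absence of invariant measure provides continuous functions whose sums have positive drift along an orbit with a prescribed \emph{starting} point, and negative drift along an orbit with a prescribed \emph{end} point (Section \ref{pre}). This rests on the usual Hahn--Banach criterion, and is similar in spirit to the characterization of nonamenability by Block and Weinberger \cite{BW}.
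\item We follow a small set around an arbitrary orbit. If the set becomes large, it contains one of the points given by (E2), so the orbit has stayed close to an orbit with a prescribed end. We then restart with a new small set. If the set remains small, the orbit stays close to one with a prescribed start. There are few possible histories, so a union bound shows that along \emph{every} orbit the sums first decrease and then increase (Section \ref{orbits}).
\item We define the ping-pong sets by the sign of these sums. A point common to two of them would give an orbit along which the sums first increase and then decrease (Section \ref{global}). As in earlier work on random free subgroups \cite{Ao,G2}, we use that the beginning and the end of a random word are independent.
\end{enumerate}

Section \ref{complements} gives an application to manifolds and discusses the hypotheses.

\section{Preliminaries}\label{pre}

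Until the end of Section \ref{global} we work under the assumptions of Theorem \ref{random}, in either of its two cases. We choose a representative of each germ in $\supp\mu_1\cup\supp\mu_2$, and view $\mu_1,\mu_2$ as measures on these maps. Let $\Phi$ be the set of these maps and of their inverses. All our probability spaces are countable, so no question of measurability arises. Intervals such as $[i,j)$ are intervals of integers.

\subsection{Eccentricity along an orbit}

\begin{lemma}\label{distortion}
For every $\eta>0$ there are $\delta_0>0$ and $D\geq1$ with the following properties. Every $f\in\Phi$ is defined on every set of diameter at most $\delta_0$ which meets $K$. If $f_0,\dots,f_{T-1}\in\Phi$, if $C_0$ meets $K$, and if $\diam C_k\leq\delta_0$ and $C_{k+1}=f_k(C_k)$ for $0\leq k<T$, then
$$\kappa(C_T)\leq De^{\eta T}\kappa(C_0).$$
\end{lemma}

\begin{proof}
This is obvious if $\Phi$ consists of homeomorphisms of $X$ which preserve $\kappa$. Otherwise $\Phi$ is finite. Choose $m\geq1$ such that all products of $m$ elements of $\Phi$ have dilatation less than $e^{\eta m}$. Choose $D\geq1$ larger than the dilatations of all shorter products. There are finitely many products of length at most $m$, so a single $\delta_0$ serves in Definition \ref{conf} for all of them, with $q=e^{\eta m}$ or $q=D$ respectively. Now cut $f_0,\dots,f_{T-1}$ into blocks of length $m$ and at most one shorter block.
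\end{proof}

\subsection{Random words and drift}

\begin{lemma}\label{drift}
Let $\mu$ be $\mu_1$ or $\mu_2$. There exist continuous real functions $u$ and $a_f,b_f$ $(f\in\supp\mu)$ on $K$, only finitely many of which are distinct, such that for all $x\in K$
\begin{equation}\label{means}
\sum_f\mu(f)a_f(x)\geq2,\qquad \sum_f\mu(f)b_f(x)\leq-2,
\end{equation}
and, for all $f\in\supp\mu$,
\begin{equation}\label{cobound}
a_f(x)-b_f(f(x))=u(f(x))-u(x).
\end{equation}
\end{lemma}

\begin{proof}
Consider the linear span in $C(K)$ of the functions $h\circ f-h$, where $h\in C(K)$ and $f\in\supp\mu$. It meets the open convex cone of strictly positive functions. Otherwise the Hahn--Banach theorem would give a nonzero positive functional vanishing on this span, that is, after normalization, a common invariant probability measure. So there are functions $h_f\in C(K)$, all but finitely many of them zero, with
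$$\sum_f(h_f\circ f-h_f)\geq4.$$
Set
$$u=\sum_fh_f,\qquad a_f=\frac{h_f\circ f}{\mu(f)}-u-2,\qquad b_f=\frac{h_f}{\mu(f)}-u-2.$$
Then $\sum\mu(f)a_f=\sum(h_f\circ f-h_f)-2\geq2$ and $\sum\mu(f)b_f=-2$, and \eqref{cobound} is immediate. When $h_f=0$, both $a_f$ and $b_f$ equal $-u-2$.
\end{proof}

Fix such functions for $\mu_1$ and for $\mu_2$. Let $\mathcal F$ be the finite set of all the functions $\pm a_f,\pm b_f$ so obtained. Fix $M\geq1$ with $|\varphi|\leq M$ for all $\varphi\in\mathcal F$, and fix $R>2\max|u|$, the maximum being taken over both functions $u$.

A \emph{step} is a triple $\sigma=(f,a,b)\in\Phi\times\mathcal F\times\mathcal F$. Its inverse is $\sigma^{-1}=(f^{-1},-b,-a)$. We consider four laws on steps: for $i=1,2$, the law of $(f,a_f,b_f)$ when $f$ has law $\mu_i$, and the law of its inverse. By \eqref{means}, each of the four laws satisfies
\begin{equation}\label{means2}
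\E[a(x)]\geq2\quad\text{and}\quad\E[b(x)]\leq-2\qquad\text{for all }x\in K.
\end{equation}

A \emph{random word} of length $n$ is a sequence $w=(\sigma_0,\dots,\sigma_{n-1})$ of independent steps $\sigma_k=(f_k,a_k,b_k)$, each with one of these four laws. It is \emph{pure} if the same law is used for all the steps. Its inverse is $w^{-1}=(\sigma_{n-1}^{-1},\dots,\sigma_0^{-1})$. The \emph{orbit} of $x\in K$ is defined by $x_0=x$ and $x_{k+1}=f_k(x_k)$, and we write $g_w(x)=x_n$. For $0\leq i\leq j\leq n$ we set
$$\Sigma^+_{i,j}(w,x)=\sum_{k=i}^{j-1}a_k(x_k),\qquad \Sigma^-_{i,j}(w,x)=\sum_{k=i}^{j-1}b_k(x_{k+1}).$$
Directly from the definitions,
\begin{equation}\label{reverse}
\Sigma^{\pm}_{0,n}(w^{-1},g_w(x))=-\Sigma^{\mp}_{0,n}(w,x).
\end{equation}
Inverse steps satisfy \eqref{cobound} with $-u$ in place of $u$. By telescoping, we get
\begin{equation}\label{pure}
|\Sigma^+_{i,j}(w,x)-\Sigma^-_{i,j}(w,x)|<R\qquad\text{if $w$ is pure.}
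\end{equation}

Finally we recall the Azuma--Hoeffding inequality \cite{Az} in the form that we need. Let $\xi_1,\dots,\xi_m$, with $m\leq n$, be adapted to a filtration. Assume that $|\xi_k|\leq M$ and that each $\xi_k$ has conditional expectation at least $2$ given the preceding $\sigma$-algebra. The centered increments are bounded by $2M$, so for every $\ep>0$
\begin{equation}\label{azuma}
\mathbb P\Big(\sum_{k=1}^m\xi_k<2m-\frac{\ep n}{2}\Big)\leq\exp\Big(-\frac{\ep^2n}{32M^2}\Big).
\end{equation}

\section{Behaviour of all the orbits}\label{orbits}

\subsection{Statement}

Suppose that we are given a small number $\delta>0$ and a finite family $\U$ of subsets of $X$ of diameter at most $\delta$, which meet $K$ and cover it. For each $y\in K$ we fix a set $U(y)\in\U$ containing $y$. Given a word of length $n$, a time $t\in[0,n]$ and $U\in\U$, put $U_{t,t}=U$, and put $U_{t,k+1}=f_k(U_{t,k})$ as long as $k<n$ and $\diam U_{t,k}\leq\delta$. We say that $(t,U)$ \emph{survives} if $\diam U_{t,k}\leq\delta$ for all $k\in[t,n]$. For $x\in K$, let
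$$\Lambda(w,x)=\{t\in[0,n]\ |\ (t,U(x_t))\text{ survives}\}.$$
This set always contains $n$.

\begin{proposition}\label{key}
For every $\ep>0$, one can choose $\delta$, $\U$ and $c>0$ so that the following holds for every random word $w$ of any length $n\geq1$. With probability at least $1-c^{-1}e^{-cn}$, for all $x\in K$ and all $0\leq i\leq j\leq n$,
\begin{align}
\Sigma^-_{i,j}(w,x)&\leq-(j-i)+(M+1)\,|\Lambda(w,x)\cap[i,j)|+\ep n,\label{down}\\
\Sigma^+_{i,j}(w,x)&\geq(j-i)-\ep n\qquad\text{if }i\geq\min\Lambda(w,x).\label{up}
\end{align}
Moreover, if $w$ is pure and $r>0$, then with probability at least $1-c^{-1}N(r)e^{-cn}$,
\begin{equation}\label{small}
\diam U_{t,n}\leq r\quad\text{whenever $(t,U)$ survives and }n-t\geq\ep n+R.
\end{equation}
\end{proposition}

The important point is that the exceptional event does not depend on $x$. The rest of this section proves the proposition.

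\subsection{Choice of the constants}

We make the following choices, in this order.
\begin{enumerate}
\item Let $\eta=\ep^2/(96M^2)$, so that the right side of \eqref{azuma} is $e^{-3\eta n}$. Let $\delta_0$ and $D$ be given by Lemma \ref{distortion}.
\item Choose $0<\delta\leq\delta_0$ such that $|\varphi(y)-\varphi(z)|\leq1$ for all $\varphi\in\mathcal F$ and all $y,z\in K$ with $d(y,z)\leq2\delta$. Put $N_0=DN(\delta)$. By (E2), for each $T\geq1$ there is a set $F_T\subset X$ with $|F_T|\leq N_0e^{\eta T}$ which meets every $C$ with $\diam C>\delta$ and $\kappa(C)\leq De^{\eta T}$.
\item Let $H(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$. Choose $\beta\in(0,1/2)$ with
$$\beta\log N_0+2H(\beta)\leq\eta\qquad\text{and}\qquad 4M\beta\leq\ep.$$
\item Choose an integer $L\geq2/\beta$, and a finite set $\Phi_0\subset\Phi$ such that $\mathbb P(f\notin\Phi_0)\leq\beta/4$ for each of the four laws.
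\item By uniform continuity near $K$, choose $0<\rho\leq\delta$ such that every product of at most $L$ elements of $\Phi_0$ is defined on every set of diameter at most $\rho$ meeting $K$, and sends it to a set of diameter at most $\delta$.
\item By (E1), choose a finite cover $\U$ of $K$ by sets $U$ meeting $K$, with $\diam U\leq\rho$ and $\kappa(U)=1$. Pick a point $o_U\in U\cap K$ in each of them.
\end{enumerate}
We also fix a map $\pi:X\to K$ sending each point to a nearest point of $K$. If $y\in K$ and $d(z,y)\leq\delta$, then $d(\pi(z),y)\leq2\delta$, so that
\begin{equation}\label{close}
|\varphi(\pi(z))-\varphi(y)|\leq1\qquad\text{for all }\varphi\in\mathcal F.
\end{equation}

\subsection{Three likely events}

Let $\Omega_1$ be the event that $f_k\notin\Phi_0$ for at most $\beta n/2$ values of $k$. By Hoeffding's inequality, it fails with probability at most $e^{-\beta^2n/8}$.

Let $\Omega_2$ be the event that, for all $U\in\U$ and $0\leq t\leq i\leq j\leq n$, the points $y_k=f_{k-1}\circ\cdots\circ f_t(o_U)$ satisfy
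\begin{equation}\label{forward}
\sum_{k=i}^{j-1}a_k(y_k)\geq2(j-i)-\frac{\ep n}2.
\end{equation}
The point $y_k$ depends only on the steps of index less than $k$. By \eqref{means2} and \eqref{azuma}, $\Omega_2$ fails with probability at most $|\U|(n+1)^3e^{-3\eta n}$.

The third event concerns backward orbits. A \emph{pattern} consists of integers
$$0\leq s_1<t_1\leq s_2<t_2\leq\dots\leq s_m<t_m\leq n,\qquad 0\leq m\leq\beta n,$$
and of points $\zeta_l\in F_{t_l-s_l}$ for $1\leq l\leq m$. The set of patterns is not random. Using the standard bound $\sum_{m\leq\beta n}\binom nm\leq e^{H(\beta)n}$, we see that its cardinality is at most
$$\sum_{m\leq\beta n}\binom nm^2N_0^me^{\eta n}\leq e^{2H(\beta)n}N_0^{\beta n}e^{\eta n}\leq e^{2\eta n}.$$
Given a pattern, let $J=\bigcup_l[s_l,t_l)$. We define a random point $z_{k+1}\in X$ for every $k\in J$ by
\begin{equation}\label{pullback}
z_{t_l}=\zeta_l,\qquad z_k=f_k^{-1}(z_{k+1})\quad\text{for }s_l<k<t_l,
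\end{equation}
with the convention that $z_k=z_{k+1}$ if $f_k^{-1}$ is not defined at $z_{k+1}$. Let $\Omega_3$ be the event that, for all patterns and all $0\leq i\leq j\leq n$,
\begin{equation}\label{backward}
\sum_{k\in J\cap[i,j)}b_k(\pi(z_{k+1}))\leq-2\,|J\cap[i,j)|+\frac{\ep n}2.
\end{equation}
For a fixed pattern, $z_{k+1}$ depends only on the steps of index greater than $k$. We reveal the steps in decreasing order of their indices, and apply \eqref{means2} and \eqref{azuma} to the variables $-b_k(\pi(z_{k+1}))$. Summing over patterns and over $i,j$, we find that $\Omega_3$ fails with probability at most $(n+1)^2e^{2\eta n}e^{-3\eta n}$.

Thus $\Omega_1\cap\Omega_2\cap\Omega_3$ has probability at least $1-c^{-1}e^{-cn}$, for some $c>0$ which depends neither on $n$ nor on the random word.

\subsection{Proof of Proposition \ref{key}}

\begin{proof}[Proof of \eqref{down} and \eqref{up}]
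Assume that $\Omega_1$, $\Omega_2$ and $\Omega_3$ occur. Fix $x\in K$ and write $\Lambda=\Lambda(w,x)$.

Let $t=\min\Lambda$ and $U=U(x_t)$. For $k\geq t$, the point $x_k$ and the point $y_k$ of \eqref{forward} both lie in $U_{t,k}$, whose diameter is at most $\delta$. Hence $a_k(x_k)\geq a_k(y_k)-1$, and \eqref{up} follows from \eqref{forward}.

To prove \eqref{down} we attach a pattern to $x$. Put $t_0=0$. Given $t_{l-1}$, let $s_l$ be the least element of $[t_{l-1},n]\setminus\Lambda$, and stop if there is none. With $U=U(x_{s_l})$, the pair $(s_l,U)$ does not survive. Let $t_l\in(s_l,n]$ be the first time $k$ such that $\diam U_{s_l,k}>\delta$. By Lemma \ref{distortion}, $\kappa(U_{s_l,t_l})\leq De^{\eta(t_l-s_l)}$, so we can choose
$$\zeta_l\in U_{s_l,t_l}\cap F_{t_l-s_l}.$$
Let $m$ be the number of intervals $[s_l,t_l)$ constructed. By the choice of $\rho$, each of them has length greater than $L$ or contains an index $k$ with $f_k\notin\Phi_0$. As $\Omega_1$ occurs, $m\leq n/L+\beta n/2\leq\beta n$. So we have indeed defined a pattern. By construction, $[0,n)\setminus J\subset\Lambda$.

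Consider one interval $[s_l,t_l)$, with $U=U(x_{s_l})$. By descending induction, for $s_l<k\leq t_l$ the point $z_k$ of \eqref{pullback} lies in $U_{s_l,k}$. So does $x_k$. This set has diameter at most $\delta$ unless $k=t_l$. By \eqref{close}, the inequality
$$b_k(x_{k+1})\leq b_k(\pi(z_{k+1}))+1$$
therefore holds for all $k\in J$, except perhaps for the $m$ indices $k=t_l-1$. For those the difference is at most $2M$, and $2Mm\leq\ep n/2$. For $k\notin J$ we use $b_k\leq M$. Together with \eqref{backward}, this gives
\begin{align*}
\Sigma^-_{i,j}(w,x)&\leq-|J\cap[i,j)|+M\,|[i,j)\setminus J|+\ep n\\
&=-(j-i)+(M+1)\,|[i,j)\setminus J|+\ep n.
\end{align*}
Since $[i,j)\setminus J\subset\Lambda$, this proves \eqref{down}.
\end{proof}

\begin{proof}[Proof of \eqref{small}]
By (E2), there is a set $F'$ of at most $N(r)De^{\eta n}$ points which meets every $C$ with $\diam C>r$ and $\kappa(C)\leq De^{\eta n}$. For $\zeta\in F'$, put $z_n=\zeta$ and define $z_{n-1},\dots,z_1$ as in \eqref{pullback}. Let $\Omega_4$ be the event that, for all $\zeta\in F'$ and $t\in[0,n)$,
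$$\sum_{k=t}^{n-1}b_k(\pi(z_{k+1}))\leq-2(n-t)+\frac{\ep n}2.$$
Exactly as for $\Omega_3$, it fails with probability at most $nDN(r)e^{-2\eta n}$. After decreasing $c$, independently of $r$, the event $\Omega_2\cap\Omega_4$ has probability at least $1-c^{-1}N(r)e^{-cn}$.

Assume that it occurs. Let $(t,U)$ survive, with $t<n$ and $\diam U_{t,n}>r$. By Lemma \ref{distortion}, $U_{t,n}$ contains some $\zeta\in F'$. Let $x\in K$ be the point such that $x_t=o_U$. For $t<k\leq n$, both $z_k$ and $x_k$ lie in $U_{t,k}$, so they are at distance at most $\delta$. From $\Omega_4$ and \eqref{close} on the one hand, and from $\Omega_2$ on the other, we obtain
$$\Sigma^-_{t,n}(w,x)\leq-(n-t)+\frac{\ep n}2,\qquad\Sigma^+_{t,n}(w,x)\geq2(n-t)-\frac{\ep n}2.$$
As $w$ is pure, \eqref{pure} gives $3(n-t)<\ep n+R$. In particular $n-t<\ep n+R$.
\end{proof}

\section{Global contractions}\label{global}

We now prove Theorem \ref{random}. Set
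$$\alpha=\frac1{2(M+1)}\leq\frac14,\qquad\ep=\frac\alpha4,\qquad\ell=\lfloor\alpha n\rfloor,$$
and take $\delta$ and $\U$ from Proposition \ref{key}. Below, ``$n$ large'' means larger than a constant which depends only on $M$ and $R$.

Let $w_1,w_2$ be independent pure random words of length $n$ associated with $\mu_1,\mu_2$. Then $(g_{w_1},g_{w_2})$ has the law of the restriction to $K$ of $(g_{1,n},g_{2,n})$. Let $W=\{w_1,w_1^{-1},w_2,w_2^{-1}\}$, regarded as a set of four distinct symbols. For $w\in W$ we define an open subset of $K$ by
$$A_w=\{x\in K\ |\ \Sigma^+_{0,n}(w,x)<R\}.$$
If $x\notin A_w$, then $\Sigma^-_{0,n}(w,x)>0$ by \eqref{pure}, so $\Sigma^+_{0,n}(w^{-1},g_w(x))<0$ by \eqref{reverse}. Hence we always have
\begin{equation}\label{inclusion}
g_w(K\setminus A_w)\subset A_{w^{-1}}.
\end{equation}
It remains to show that the four sets $A_w$ are disjoint and small.

\subsection{The sets are disjoint}

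For $w\in W$, let $w'$ be the word formed by the first $\ell$ steps of $w$. For distinct $v,w\in W$, let $[v,w]$ be the word of length $2\ell$ formed by the steps of $(v')^{-1}$ followed by those of $w'$. Its steps are independent. This is clear if $v\neq w^{-1}$. If $v=w^{-1}$, it consists of the last $\ell$ steps of $w$ followed by the first $\ell$, and $2\ell\leq n$. So $[v,w]$ is a random word.

\begin{lemma}\label{disjoint}
Let $n$ be large. Assume that \eqref{down} and \eqref{up} hold for the four words of $W$ and, with $2\ell$ in place of $n$, for the twelve words $[v,w]$. Then the sets $A_w$, $w\in W$, are pairwise disjoint.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{prefix}
\Sigma^+_{0,\ell}(w,x)<0\qquad\text{for all }w\in W\text{ and }x\in A_w.
\end{equation}
If we had $\min\Lambda(w,x)\leq\ell$, then \eqref{up} with $i=\ell$ and $j=n$ would give
$$\Sigma^+_{0,n}(w,x)\geq-M\ell+(n-\ell)-\ep n\geq\frac n2-\ep n\geq R,$$
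contrary to $x\in A_w$. So $\Lambda(w,x)$ does not meet $[0,\ell)$. By \eqref{down} and \eqref{pure}, $\Sigma^+_{0,\ell}(w,x)\leq-\ell+\ep n+R$, which is negative for $n$ large. This proves \eqref{prefix}.

Suppose now that $x\in A_v\cap A_w$ with $v\neq w$. Let $y=g_{v'}(x)$. The orbit of $y$ under $[v,w]$ passes through $x$ at time $\ell$. By \eqref{reverse} applied to $v'$, and by \eqref{prefix},
$$\Sigma^-_{0,\ell}([v,w],y)=-\Sigma^+_{0,\ell}(v,x)>0,\qquad\Sigma^+_{\ell,2\ell}([v,w],y)=\Sigma^+_{0,\ell}(w,x)<0.$$
If $\min\Lambda([v,w],y)\geq\ell$, then \eqref{down} shows that the first sum is at most $-\ell+2\ep\ell<0$. Otherwise \eqref{up} shows that the second sum is at least $\ell-2\ep\ell>0$. Both cases are contradictory.
\end{proof}

\subsection{The sets are small}

Let $p=\lceil2|\U|/\alpha\rceil$.

\begin{lemma}\label{size}
Let $n$ be large, $r>0$ and $w\in W$. If \eqref{down} and \eqref{small} hold for $w$, then $A_{w^{-1}}$ is covered by $p$ closed balls of radius $r$.
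\end{lemma}

\begin{proof}
Let $y=g_w(x)$ belong to $A_{w^{-1}}$. By \eqref{reverse}, $\Sigma^-_{0,n}(w,x)>-R$. Then \eqref{down} gives
$$(M+1)\,|\Lambda(w,x)\cap[0,n)|\geq n-\ep n-R\geq\frac n2,$$
so $|\Lambda(w,x)\cap[0,n)|\geq\alpha n$. At least $\alpha n-\ep n-R\geq\alpha n/2$ of these times $t$ satisfy $n-t\geq\ep n+R$. By \eqref{small}, there are therefore at least $\alpha n/2$ surviving pairs $(t,U)\in[0,n)\times\U$ such that $y\in U_{t,n}$ and $\diam U_{t,n}\leq r$.

Two points at distance greater than $r$ cannot share such a pair, and there are $n|\U|$ pairs in all. So a subset of $A_{w^{-1}}$ whose points are at mutual distances greater than $r$ has at most $p$ elements. The closed balls of radius $r$ centered at the points of a maximal such subset cover $A_{w^{-1}}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{random}]
Let $n$ be large. Apply Proposition \ref{key} to the four words of $W$ and to the twelve words $[v,w]$, whose length $2\ell$ is at least $\alpha n$. Since $N(r)\geq1$, there is $c>0$, independent of $n$ and $r$, such that the assumptions of Lemma \ref{disjoint}, and those of Lemma \ref{size} for every $w\in W$, hold together with probability at least $1-c^{-1}N(r)e^{-cn}$. On this event, \eqref{inclusion} and the two lemmas show that the sets $A_i=A_{w_i}$ and $B_i=A_{w_i^{-1}}$ have the required properties. Decreasing $c$ makes the bound trivial for the finitely many remaining values of $n$.
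\end{proof}

\section{Complements}\label{complements}

\subsection{Diffeomorphisms of closed manifolds}

The smallness of the ping-pong sets restricts the topology of $K$. The next statement is in the spirit of Lelong-Ferrand's theorem \cite{LF} on noncompact conformal groups, but it allows unbounded dilatation.

\begin{corollary}
Let $Y$ be a closed connected Riemannian manifold of dimension $d\geq2$ which is not homeomorphic to a sphere. Let $G$ be a group of $C^1$ diffeomorphisms of $Y$ on which
$$g\longmapsto\max_{x\in Y}\|D_xg\|\,\|(D_xg)^{-1}\|$$
grows subexponentially. Then $G$ preserves a probability measure on $Y$.
\end{corollary}

\begin{proof}
The displayed quantity bounds $q(g)$, so Corollary \ref{metric} applies. Suppose that there is no invariant probability measure. By Theorem \ref{random}, there is $p$ such that for every $r>0$ we can find $g\in G$ and a union $E$ of $2p$ balls of radius $r$ with $g(Y\setminus E)\subset E$. Let $r$ tend to $0$ along a sequence for which the centers converge. The diffeomorphism group of $Y$ acts transitively on finite subsets of a given cardinality, so the limits all lie in one open set $O$ homeomorphic to $\R^d$. For small $r$ in the sequence we have $E\subset O$, and thus $Y=O\cup g^{-1}(O)$. By the generalized Schoenflies theorem \cite{Br}, a closed manifold which is the union of two open cells is homeomorphic to a sphere.
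\end{proof}

\subsection{On the hypotheses}

Neither assumption can be removed from the first case of Corollary \ref{metric}. We begin with the finiteness of the dimension, which is what provides (E2).

\begin{proposition}
There exist a compact metric space $K$ and a finitely generated group $G\subset\Homeo(K)$, with $q(g)=1$ for all $g\in G$, such that $G$ has no nonabelian free subgroup and no invariant probability measure.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a finitely generated nonamenable group with no nonabelian free subgroup \cite{Ol}. It has a paradoxical partition $\Gamma=P_1\sqcup\dots\sqcup P_m$. Let $\chi\in\{1,\dots,m\}^\Gamma$ take the value $i$ on $P_i$, and let $K$ be its orbit closure for the action $(gx)_h=x_{hg}$. The point $g\chi$ lies in the clopen set $\{x\in K\ |\ x_e=i\}$ exactly when $g\in P_i$. By density of the orbit, these clopen sets form a paradoxical partition of $K$. So there is no invariant probability measure.

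For $x\neq y$, let $n(x,y)$ be the least word length of an element $h$ with $x_h\neq y_h$, and put $d(x,y)=1/(1+n(x,y))$. This is a compatible metric. Since $|n(gx,gy)-n(x,y)|$ is at most the word length of $g$, the ratio $d(gx,gy)/d(x,y)$ tends to $1$ as $d(x,y)$ tends to $0$. Hence $q(g)=1$. Take for $G$ the image of $\Gamma$ in $\Homeo(K)$.
\end{proof}

The subexponential growth of the dilatation is needed as well. The group $\mathrm{SL}_3(\Z)$ acts on the projective plane by diffeomorphisms, so its dilatation grows at most exponentially, and it is well known to preserve no probability measure there. However, it contains no ping-pong pair.

\begin{proposition}
No two homeomorphisms of $\R P^2$ form a ping-pong pair.
\end{proposition}

\begin{proof}
Suppose that $g(\R P^2\setminus A)\subset B$ with $A$ and $B$ open. Then $A$ and $g^{-1}(B)$ cover $\R P^2$. The generator of $H^1(\R P^2;\Z/2)$ has nonzero square, so it cannot vanish on both sets. Hence $A$ or $B$ contains a noncontractible loop. Any two noncontractible loops of $\R P^2$ meet, so $A_1\cup B_1$ and $A_2\cup B_2$ cannot be disjoint.
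\end{proof}

Of course $\mathrm{SL}_3(\Z)$ does contain free subgroups. Our method does not decide whether every group of diffeomorphisms of a closed manifold with no invariant probability measure contains one.

\end{document}
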